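# Cohomology of Ariki–Koike algebras with non-semisimple bottoms

Claude

*Autonomous unpublished manuscript*

Let $W=C_m\wr\mathfrak S_r$, with bottom $C=C_m^r$, and let $F$ be a field. When $m$ is invertible in $F$, Clifford theory reduces the representation theory of $W$ to that of Young subgroups. When it is not, the bottom has cohomology: $H^*(C,F)$ contains a polynomial ring on $r$ classes of degree 2. The symmetric polynomials in these classes act on the Ext groups of $FW$-modules, and so attach to each module a subvariety of $\mathbb A^r/\mathfrak S_r$.

The Ariki–Koike algebra $\mathbf H$ [AK] deforms $FW$, but it has no subalgebra deforming $FC$. Du and Rui [DR] nevertheless found the right notion of a semisimple bottom, and proved the reduction to type $A$ in that case; see also [DM]. The support variety theories of Linckelmann [Li] and Nakano–Xiang [NX] reach type $B$ through this kind of reduction, and so do not see a non-semisimple bottom.

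We show that the cohomology of the bottom survives the deformation, although the bottom does not. The space $\mathbb A^r/\mathfrak S_r$ is replaced by the fibres of an integrable system, and these are reducible in general. Let $f(t)=\prod_i(t-u_i)$ be the polynomial satisfied by $T_0$. Let $Z$ be the centre of the polynomial double affine Hecke algebra at its classical limit. It contains $S_Y=F[Y_1,\dots,Y_r]^{\mathfrak S_r}$. Put $K=F(Y_1,\dots,Y_r)$.

**Main Theorem.** *Let $\mathbf H$ be any Ariki–Koike algebra of rank $r$ over an algebraically closed field $F$.*

(a) *$Z$ acts centrally on the Ext groups of $\mathbf H$-modules. This attaches to each module $M$ a variety $V(M)\subseteq\operatorname{Spec}Z$.*

(b) *There is a commutative hypersurface ring $R=K[p_1,\dots,p_r]/(\Omega_f)$, acting on each $K\otimes M$ by explicit matrices, such that for $n\ge r$*
$$\Big(\bigoplus_{i\equiv n\ (2)}\operatorname{Ext}^i_{\mathbf H}(M,N)\Big)\otimes_{S_Y}K\cong\operatorname{Ext}^n_R(K\otimes M,K\otimes N).$$

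(c) *Every $\mathbf H$-module $M$ has complexity at most $r$. For $q\ne-1$, equality holds exactly when $K\otimes M$ has infinite projective dimension over $R$.*

(d) *Suppose that $q\neq1$ and $f(0)\ne0$. Consider a block with residues $z_1,\dots,z_r$ such that $\prod_j(t-z_j)^2$ divides $f$. Its variety is pure of dimension $r$ and has as many irreducible components as the block has simple modules. Counting components with multiplicity identifies the Grothendieck group of the block with the free abelian group on the components. If $F=\mathbb C$ and all $z_j\in q^{\mathbb Z}$, the variety is the central fibre of a Drinfeld zastava space, and the variety of each simple module is a union of Mirković–Vilonen cycles.*

Thus the $r$-dimensional part of the variety is determined for every module, and the whole variety is determined for the blocks in (d). We do not determine the smaller components for other blocks. Nor do we describe the further cohomology classes which appear when the Hecke algebra of $\mathfrak S_r$ is not semisimple.

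The homological method is adapted from the theory of complete intersections of Shamash [Sh], Eisenbud [Ei] and Avramov–Buchweitz [AB]. Koszul-type resolutions of cyclotomic quotients were given by Naisse–Vaz [NV] and Maksimau–Vaz [MaV]. The matrices in (b) are Cherednik's quantum Knizhnik–Zamolodchikov operators without the shift. Their relation to Calogero–Moser spaces is in the spirit of [Ob] and [MTV]. Comparisons between simple modules and Mirković–Vilonen cycles, by other means, appear in [BKK] and [CB], and in Leroux-Lapierre's conjecture on characteristic cycles discussed in [CB]. The point here is that these cycles are cohomological support varieties.

Section 1 sets up the double affine Hecke algebra and the element $\Omega_f$. Part (a) is proved in §2, and parts (b) and (c) in §3. The blocks in (d) are treated in §4, and their varieties are identified in §5.

Throughout, $F$ is algebraically closed, of any characteristic, and $q=v^2$ with $v\in F^\times$. All $\mathbf H$-modules are finite dimensional left modules.

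## 1. The element $\Omega_f$

Let $\mathbb D=\mathbb D_v$ be the algebra generated by $\sigma_1,\dots,\sigma_{r-1}$, commuting invertible elements $X_1,\dots,X_r$, and an invertible element $\pi$. The relations are the braid relations among the $\sigma_i$, together with
$$\begin{gathered}
(\sigma_i-v)(\sigma_i+v^{-1})=0,\qquad \sigma_iX_i\sigma_i=X_{i+1},\qquad \sigma_iX_j=X_j\sigma_i\quad(j\ne i,i+1),\\
\pi X_{j+1}=X_j\pi,\qquad \pi X_1=X_r\pi,\qquad \pi\sigma_{i+1}=\sigma_i\pi,\qquad \pi^2\sigma_1=\sigma_{r-1}\pi^2 .
\end{gathered}\tag{1.1}$$
This is the double affine Hecke algebra of $GL_r$ with loop parameter 1. Put
$$Y_j=\sigma_j\cdots\sigma_{r-1}\,\pi\,\sigma_1^{-1}\cdots\sigma_{j-1}^{-1},\qquad \rho=\sigma_{r-1}\cdots\sigma_1X_1 .$$
We use the following results of Cherednik [Ch, §1.4]. They hold over $\mathbb Z[v^{\pm1}]$, and hence over $F$.

**(1.2) Theorem.** (a) *The $Y_j$ commute. The elements $X^a\sigma_wY^b$, for $a,b\in\mathbb Z^r$ and $w\in\mathfrak S_r$, form a basis of $\mathbb D$. So do the elements $Y^b\sigma_wX^a$.*

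(b) *There is an isomorphism $\mathbb D_{v^{-1}}\to\mathbb D_v$ which exchanges $X_j$ and $Y_j$, and sends $\sigma_i$ to $\sigma_i^{-1}$ and $\pi$ to $\rho$.*

Let $s_i=(i,i+1)$. For $\varphi\in F[Y]=F[Y_1,\dots,Y_r]$, the Bernstein relation reads
$$\sigma_i\varphi-\varphi^{s_i}\sigma_i=a_i(\varphi-\varphi^{s_i}),\qquad a_i=\frac{(v-v^{-1})Y_i}{Y_i-Y_{i+1}}.\tag{1.3}$$
There is a similar relation for $F[X]$. Consider the subalgebras
$$\mathcal H=\langle\sigma_i\rangle\subset B=\langle\sigma_i,X_j\rangle\subset A=\langle\sigma_i,X_j,\pi\rangle,$$
in which $X_j$ and $\pi$ are not inverted. Then $\mathbf H=B/(f(X_1))$, with $T_0=X_1$ and $T_i=v\sigma_i$. We grade $A=\bigoplus_{k\ge0}A_k$ by the degree in $\pi$, so that $A_0=B$. Let $Z$ be the centre of $A$, and put $S_X=F[X]^{\mathfrak S_r}$.

**(1.4) Lemma.** *Multiplication gives $A\cong F[Y]\otimes B\cong B\otimes F[Y]$. The ring $S_X\otimes S_Y$ is central in $A$, and $A$ is free of finite rank over it. In particular, $Z$ is finite over $S_X\otimes S_Y$.*

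*Proof.* By (1.3), the $\sigma_i$ and $\pi$ generate the subalgebra $\mathcal HF[Y]=F[Y]\mathcal H$. By (1.1), polynomials in $X$ can be moved to either side of this subalgebra. Now apply (1.2)(a). The ring $S_X$ commutes with the $\sigma_i$ and with $\pi$, so it is central. Hence so is $S_Y$, by (1.2)(b). Freeness follows from $A=F[X]\otimes\mathcal H\otimes F[Y]$. ∎

For a $B$-module $N$, write $\tilde N=A\otimes_BN=F[Y]\otimes N$. For $0\ne g\in F[t]$, put
$$\Omega_g=\sum_{j=1}^r\sigma_j\cdots\sigma_{r-1}\,\pi\,g(X_1)\,\sigma_1^{-1}\cdots\sigma_{j-1}^{-1}\in A_1 .$$

**(1.5) Lemma.** (a) *There is a graded endomorphism $\theta_g$ of $A$ which fixes $B$ and sends $\pi$ to $\pi g(X_1)$. We have $\theta_h(\Omega_g)=\Omega_{gh}$.*

(b) *The element $\Omega_g$ is central.*

(c) *For a $B$-module $N$, we have $\Omega_g\tilde N=0$ if and only if $g(X_1)N=0$.*

*Proof.* Invert the central non-zero-divisor $\prod_jg(X_j)$ in $\mathbb D$. The elements $\pi g(X_1)^{\pm1}$ satisfy the same relations (1.1) as $\pi$. For the last relation, note that $(\pi g(X_1))^2=\pi^2g(X_1)g(X_2)$. So $\theta_g$ is an automorphism of the localized algebra, and it maps $A$ into $A$. Since $\Omega_g=\theta_g(\sum_jY_j)$, we obtain (a) and (b).

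The elements $\sigma_j\cdots\sigma_{r-1}\pi$ form a basis of $A_1$ as a right $B$-module. This gives (c). ∎

Let $K_0=K^{\mathfrak S_r}$ be the fraction field of $S_Y$. Tensor products with $K_0$ are always taken over $S_Y$. Put
$$R_i(y,y')=\frac{y\sigma_i^{-1}-y'\sigma_i}{v^{-1}y-vy'}.$$

**(1.6) Proposition.** *We have $A\otimes K_0=K[p]\rtimes\mathfrak S_r$. Here $K[p]=K[p_1,\dots,p_r]$ is a polynomial ring, and $\mathfrak S_r$ permutes both the $Y_j$ and the $p_j$. Hence $Z\otimes K_0=K[p]^{\mathfrak S_r}$. On $\tilde N\otimes K_0=K\otimes N$, the element $p_j$ acts as the $K$-linear operator*
$$R_j(Y_j,Y_{j+1})\cdots R_{r-1}(Y_j,Y_r)\;\rho\;R_1(Y_j,Y_1)\cdots R_{j-1}(Y_j,Y_{j-1}).\tag{1.7}$$

*Proof.* The normalized intertwiners $\tau_i=(v-a_i)^{-1}(\sigma_i-a_i)$ satisfy the Coxeter relations of $\mathfrak S_r$, and $\tau_i\varphi=\varphi^{s_i}\tau_i$ for $\varphi\in K$ [Lu, §5]. By (1.2)(b),
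$$\rho Y_{j+1}=Y_j\rho,\qquad\rho Y_1=Y_r\rho,\qquad\rho\tau_{i+1}=\tau_i\rho,\qquad\rho^2\tau_1=\tau_{r-1}\rho^2 .$$
So the $\tau_i$ and $\rho$ satisfy the relations of the extended affine symmetric group. Its translations
$$p_j=\tau_j\cdots\tau_{r-1}\,\rho\,\tau_1\cdots\tau_{j-1}$$
commute with each other and with $K$, and are permuted by the $\tau_i$.

We obtain a surjection $K[p]\rtimes\mathfrak S_r\to A\otimes K_0$. Grade the two sides by the degree in $p$ and in $X$ respectively. They have the same finite $K$-dimension in each degree, so the map is bijective.

Finally, $\tau_i$ acts on $K\otimes N$ by $\varphi\otimes n\mapsto\varphi^{s_i}R_i(Y_i,Y_{i+1})n$. The element $\rho$ acts on $N$ while permuting the $Y_j$ cyclically. Composing these operators gives (1.7). ∎

In particular, $Z$ is a domain and $\Omega_f$ is not a zero divisor in $A$. We put $R=K[p]/(\Omega_f)$. By (1.5)(c), $K\otimes M$ is an $R$-module for every $\mathbf H$-module $M$.

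The next lemma is a familiar argument from the $K$-theory of graded rings.

**(1.8) Lemma.** *Let $\Lambda=\bigoplus_{k\ge0}\Lambda_k$ be a graded algebra with $\dim\Lambda_0<\infty$. Suppose that $\Lambda$ contains a polynomial algebra $S$ on $r$ generators of degree 1, and that multiplication $S\otimes\Lambda_0\to\Lambda$ is bijective. Then every finitely generated graded $\Lambda$-module has a resolution of length at most $r$ whose terms have finite filtrations by modules $\Lambda\otimes_{\Lambda_0}T$ with $\dim T<\infty$.*

*Proof.* The $r$-th syzygy $U$ in a graded free resolution is free over $S$. Let $U^{(k)}$ be the submodule generated by the elements of degree at most $k$, and put $T_k=(U/S_+U)_k$. There are surjections $\Lambda\otimes_{\Lambda_0}T_k\to U^{(k)}/U^{(k-1)}$. The Hilbert series of their sources add up to that of $U$, so they are all bijective. ∎

## 2. The cohomology of the bottom

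Write $\Omega=\Omega_f$. We identify a $B$-linear map $P\to A_k\otimes_BQ$ with its $A$-linear extension $\tilde P\to\tilde Q$.

A *curved complex* $\mathcal P=(P,D)$ consists of finitely generated projective $B$-modules $P_j$, zero for $j\ll0$, and a formal sum $D=\sum_{k\ge0}D_k$ of $B$-linear maps satisfying
$$D_k:P_j\to A_k\otimes_BP_{j-1+2k},\qquad \sum_{a+b=k}D_aD_b=\delta_{k,1}\,\Omega .$$
For two curved complexes, put
$$\operatorname{Hom}^n(\mathcal P,\mathcal Q)=\prod_{j,k}\operatorname{Hom}_B(P_j,A_k\otimes_BQ_{j-n+2k}),$$
with differential $\phi\mapsto D\phi-(-1)^n\phi D$. Its square is zero because $\Omega$ is central. Shifts and cones are defined as for complexes, so the homotopy category $\mathcal T$ is triangulated. We write $\mathcal T^n(\mathcal P,\mathcal Q)$ for the $n$-th cohomology of the complex above. The ring $Z$ acts centrally on these groups, with $Z\cap A_k$ in degree $2k$.

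Call $\mathcal P$ a *model* of a $B$-module $M$ if $P_j=0$ for $j<0$ and $(P,D_0)$ is a resolution of $M$.

**(2.1) Lemma.** *For any curved complex, $f(X_1)$ kills the homology of $(P,D_0)$. Conversely, every $\mathbf H$-module has a model.*

*Proof.* The equation for $k=1$ says that $\Omega:P\to A_1\otimes_BP$ is null-homotopic. Since $A_1$ is a free right $B$-module, the first statement follows from (1.5)(c).

Now let $(P,D_0)$ be a resolution of an $\mathbf H$-module $M$. The chain map $\Omega$ induces zero on $M$, so $D_1$ exists. Suppose that $D_0,\dots,D_{k-1}$ have been found, where $k\ge2$, and let $D'$ be their sum. The lowest term of $D'^2-\Omega$ is $E=\sum_{0<a<k}D_aD_{k-a}$. Since $D'$ commutes with $D'^2-\Omega$, the map $E$ commutes with $D_0$. It raises the homological degree by $2k-2>0$, and its target $A_k\otimes_BP$ is a resolution. Hence $E$ is null-homotopic, and this provides $D_k$. ∎

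For an $\mathbf H$-module $N$, define a complex of $Z$-modules by
$$C^n(\mathcal P,N)=\bigoplus_{j+2k=n}\operatorname{Hom}_B(P_j,A_k\otimes_BN),\qquad \phi\mapsto\pm\phi D .$$

**(2.2) Lemma.** *If $\mathcal Q$ is a model of $N$, then $\mathcal T^n(\mathcal P,\mathcal Q)\cong H^nC(\mathcal P,N)$.*

*Proof.* The augmentation $Q_0\to N$ induces a chain map $\operatorname{Hom}^\bullet(\mathcal P,\mathcal Q)\to C^\bullet(\mathcal P,N)$. Both sides are complete for the filtration by $k$. On the $k$-th graded piece the map is
$$\operatorname{Hom}_B(P,A_k\otimes_BQ)\to\operatorname{Hom}_B(P,A_k\otimes_BN),$$
which is a quasi-isomorphism. ∎

The key step is that the Koszul complex of $Y_1,\dots,Y_r$ gives a model of a projective module.

**(2.3) Proposition.** *There is a projective generator $Q$ of $\mathbf H$-mod with a model $\mathcal K$ such that $H^nC(\mathcal K,N)=0$ for all $n>0$ and all $\mathbf H$-modules $N$.*

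*Proof.* Let $\wedge^i$ be the $i$-th exterior power of $F^r$. Let $(A\otimes\wedge^\bullet,d)$ be the Koszul complex for right multiplication by $Y_1,\dots,Y_r$. By (1.4) it is a free resolution of $A/A_{>0}$, and this module is killed by $\Omega$. So there is a map $h:A\otimes\wedge^i\to A\otimes\wedge^{i+1}$ with $dh+hd=\Omega$.

Both $d$ and $\Omega$ have degree 1 for the grading of $A$, so we may take $h$ of degree 0. The chain map $h^2$ raises $i$ by 2, and is therefore null-homotopic. The homotopy may be taken of degree $-1$, so it vanishes. Thus $h^2=0$, and
$$P_j=B\otimes\wedge^{r-j},\qquad D_0=h,\qquad D_1=d$$
define a curved complex $\mathcal K$.

By (2.1), the homology of $(P,D_0)$ consists of finitely generated $\mathbf H$-modules, so it is finite dimensional. Now $P$ is a complex of length $r$ of free modules over the $r$-dimensional polynomial ring $S_X$. By the acyclicity lemma [PS], it is exact in positive degrees. So $\mathcal K$ is a model of an $\mathbf H$-module $Q$.

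We have $C(\mathcal K,N)=\bigoplus_{i,k}\operatorname{Hom}_F(\wedge^i,F[Y]_k\otimes N)$. The part of the differential coming from $d$ preserves $i-k$, and the part coming from $h$ lowers $i-k$. The first part computes the Koszul cohomology of the free module $F[Y]\otimes N$. This is one copy of $N$, at $i=r$ and $k=0$, that is, in total degree 0.

Hence $H^nC(\mathcal K,N)=0$ for $n>0$, and $H^0C(\mathcal K,N)=\operatorname{Hom}_{\mathbf H}(Q,N)$ has dimension $\dim N$. The left exact functor $\operatorname{Hom}_{\mathbf H}(Q,-)$ is therefore exact and faithful. ∎

**(2.4) Theorem.** *Let $M,N$ be $\mathbf H$-modules, and let $\mathcal P$ be a model of $M$. Then*
$$\operatorname{Ext}^n_{\mathbf H}(M,N)\cong H^nC(\mathcal P,N).$$
*The resulting action of $Z$ is independent of the model and is central for Yoneda products. There is a spectral sequence of $Z$-modules*
$$E^{j,k}=\operatorname{Ext}^j_B(M,A_k\otimes_BN)\Longrightarrow\operatorname{Ext}^{j+2k}_{\mathbf H}(M,N).\tag{2.5}$$

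*Proof.* Choose a model $\mathcal P_M$ for each $M$. By (2.2), $\mathcal T^n(\mathcal P_M,\mathcal P_N)$ is zero for $n<0$ and is $\operatorname{Hom}_{\mathbf H}(M,N)$ for $n=0$. So models are unique up to canonical isomorphism in $\mathcal T$, and $M\mapsto\mathcal P_M$ is a fully faithful functor.

If $0\to M'\to M\to M''\to0$ is exact, then the cone of $\mathcal P_{M'}\to\mathcal P_M$ is a model of $M''$. The resulting triangle is natural in the sequence, since a map out of $M''$ is determined by its composite with $M\to M''$. Thus $\mathcal T^*(\mathcal P_{-},\mathcal P_N)$ is a $\delta$-functor.

By (2.3) it vanishes on projectives in positive degrees, so it is $\operatorname{Ext}^*_{\mathbf H}(-,N)$. The isomorphism sends a Yoneda extension to a composite of connecting morphisms, and hence respects products. Filtering $C(\mathcal P,N)$ by $k$ gives (2.5). ∎

**(2.6) Definition.** The *variety* $V(M)\subseteq\operatorname{Spec}Z$ of $M$ is the zero set of the kernel of $Z\to\operatorname{Ext}^*_{\mathbf H}(M,M)$. The variety of a block is the union of the varieties of its simple modules.

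By (2.4), $V(M)$ lies in the support of $\tilde M$. So it is finite over $\operatorname{Spec}S_Y$, and has dimension at most $r$.

For $r=1$ we have $A=F[X,Y]$ and $\Omega=Yf(X)$, and $Y$ is the usual periodicity class of $F[X]/(f)$. In general, (2.5) is a substitute for the Lyndon–Hochschild–Serre spectral sequence of the bottom.

## 3. Localization and complexity

**(3.1) Theorem.** *For $\mathbf H$-modules $M,N$ and $n\ge r$, there is a $Z$-linear isomorphism*
$$\Big(\bigoplus_{i\equiv n\ (2)}\operatorname{Ext}^i_{\mathbf H}(M,N)\Big)\otimes_{S_Y}K\cong\operatorname{Ext}^n_R(K\otimes M,K\otimes N).$$

*Proof.* Let $\bar A=A/\Omega A$, and let $(P,D)$ be a model of $M$. Following Shamash, put
$$G_n=\bigoplus_{i\ge0}\bar A\otimes_BP_{n-2i}.$$
The differential maps the $i$-th summand to the $(i-k)$-th by $D_k$, for $0\le k\le i$. Its square is zero because $\Omega=0$ in $\bar A$.

Filter $G$ by $i$. The homology of the $i$-th piece is a shift of $\operatorname{Tor}^A_*(\bar A,\tilde M)$, so it consists of copies of $\tilde M$ in degrees $2i$ and $2i+1$. Since $D_0D_1=\Omega$ on $P_0$, the map $D_1$ sends the copy in degree $2i$ isomorphically to the copy in degree $2i-1$, for every $i\ge1$. Hence $G$ is a projective resolution of $\tilde M$ over $\bar A$.

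Now
$$\operatorname{Hom}_{\bar A}(G_n,\tilde N)=\bigoplus_{j\le n,\ j\equiv n\ (2)}\operatorname{Hom}_B(P_j,\tilde N),$$
with differential $\phi\mapsto\phi D$. The inclusions of these spaces induce maps
$$\iota:\operatorname{Ext}^n_{\bar A}(\tilde M,\tilde N)\to\operatorname{Ext}^{n+2}_{\bar A}(\tilde M,\tilde N).$$
By (2.4), their direct limit is $\bigoplus_{i\equiv n}\operatorname{Ext}^i_{\mathbf H}(M,N)$. The cokernel of the inclusion of complexes is $\operatorname{Hom}_B(P_{\bullet+2},\tilde N)$. So $\iota$ fits into an exact sequence between $\operatorname{Ext}^{n+1}_A(\tilde M,\tilde N)$ and $\operatorname{Ext}^{n+2}_A(\tilde M,\tilde N)$.

By (1.6) and Galois descent for $K/K_0$, tensoring with $K$ over $S_Y$ turns Ext over $A$ into Ext over $K[p]$, and Ext over $\bar A$ into Ext over $R$. Since $K[p]$ has global dimension $r$, the map $\iota$ becomes bijective for $n\ge r$. ∎

**(3.2) Corollary.** *The $r$-dimensional components of $V(M)$ correspond to the $\mathfrak S_r$-orbits of those maximal ideals of $R$ at which $K\otimes M$ has infinite projective dimension.*

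*Proof.* These components are the points of $V(M)$ over the generic point of $\operatorname{Spec}S_Y$. A finitely generated module $U$ over a local hypersurface ring has finite projective dimension if and only if $\operatorname{Ext}^n(U,U)=0$ for $n\gg0$ [AB, Theorem 4.2]. Now apply (3.1). ∎

Say that a power series with non-negative coefficients has *order at most $c$* if it is bounded coefficientwise by $g(t)/(1-t)^c$, for some polynomial $g$ with non-negative coefficients. Bounds on orders add under multiplication. The *complexity* $\operatorname{cx}M$ is the least $c$ such that $\sum_n\dim\operatorname{Ext}^n(M,N)\,t^n$ has order at most $c$ for every $N$.

**(3.3) Lemma.** *Let $\mathcal H_\mu$ be a parabolic subalgebra of $\mathcal H$ with $n$ Coxeter generators. Every finite dimensional $\mathcal H_\mu$-module has complexity at most $n$. If $q\ne-1$ and $n\ge1$, the bound is $n-1$.*

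*Proof.* The case $n=0$ is clear. For $n\geq1$ and a module $U$, the Coxeter complex [Ka], [LS] is an exact sequence
$$0\to U^\#\to I_0\to\cdots\to I_{n-1}\to U\to0 .$$
Here each $I_s$ is a sum of modules induced from parabolic subalgebras with $s$ generators, and $U^\#$ is the twist of $U$ by the involution $\sigma_i\mapsto-\sigma_i^{-1}$.

Splicing this with the sequence for $U^\#$ gives a periodic resolution of $U$ by modules induced from proper parabolic subalgebras. So $\operatorname{cx}U$ exceeds the bound for those subalgebras by at most 1, and we may use induction. If $q\ne-1$, the algebra with one generator is semisimple. This gives the second bound. ∎

**(3.4) Lemma.** *The series $\sum_{j,k}\dim E^{j,k}\,t^{j+2k}$ attached to (2.5) has order at most $r$. The part with $j>r$ has order at most $r-1$ if $q\ne-1$, and is zero if $\mathcal H$ is semisimple.*

*Proof.* Let $U=A_k\otimes_BN$. For $s\in F$, let $M_s$ and $U_s$ be obtained by replacing each $X_j$ by $sX_j$. For $s\neq0$ this is the twist by an automorphism of $B$. By semicontinuity,
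$$\dim\operatorname{Ext}^j_B(M,U)\le\dim\operatorname{Ext}^j_B(M_0,U_0).$$
Apply (1.8) to $M_0$, with $B$ graded by the degree in $X$. We obtain finite dimensional $\mathcal H$-modules $M^{(0)},\dots,M^{(r)}$, independent of $k$, such that
$$\dim E^{j,k}\le\sum_{i=0}^r\dim\operatorname{Ext}^{j-i}_{\mathcal H}(M^{(i)},F[Y]_k\otimes N).$$
This proves the last assertion.

Filter $F[Y]_k\otimes N$ by the dominance order on exponents. By (1.3), this is a filtration by $\mathcal H$-modules. Consider the layer indexed by $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$. If $b_i>b_{i+1}$, then (1.3) gives, in this layer,
$$Y^{s_ib}\otimes\sigma_in=\sigma_i^{-1}(Y^b\otimes n).$$
So the layer is generated by $Y^\lambda\otimes N$. Let $\mathfrak S_\mu$ be the stabilizer of $\lambda$. Then $Y^\lambda$ commutes with $\mathcal H_\mu$. Comparing dimensions, we see that the layer is $\mathcal H\otimes_{\mathcal H_\mu}N$.

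Since induction and coinduction agree, this layer contributes $\operatorname{Ext}^*_{\mathcal H_\mu}(M^{(i)},N)$. If $\mu$ has $l$ parts, that contribution has order at most $r-l$, by (3.3). The series $\sum t^{2|\lambda|}$, taken over all $\lambda$ with stabilizer $\mathfrak S_\mu$, has order at most $l$. This gives the bound $r$.

Only the $\mu$ with $l<r$ contribute when $j>r$. For these, the second bound in (3.3) applies if $q\ne-1$. ∎

**(3.5) Theorem.** *Let $M$ be an $\mathbf H$-module.*

(a) *We have $\dim V(M)\le\operatorname{cx}M\le r$.*

(b) *If $q\ne-1$, then $\operatorname{cx}M=r$ if and only if $K\otimes M$ has infinite projective dimension over $R$.*

(c) *If $\mathcal H$ is semisimple and $M\neq0$, then $\operatorname{cx}M=\dim V(M)$.*

*Proof.* The image of $Z$ in $\operatorname{Ext}^*_{\mathbf H}(M,M)$ is a graded ring of dimension $\dim V(M)$. This gives the first inequality in (a). The second follows from (2.5) and (3.4).

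If $K\otimes M$ has infinite projective dimension, then $\operatorname{cx}M=r$ by (3.2) and (a). Otherwise $\operatorname{Ext}^*_{\mathbf H}(M,N)$ is a torsion $S_Y$-module for every $N$, by (3.1). Each row $\bigoplus_kE^{j,k}$ is finitely generated over $S_Y$. So each row of the limit term of (2.5) is finitely generated and torsion, and has order at most $r-1$. We apply this to the rows $j\le r$, and apply (3.4) to the rest. This proves (b).

If $\mathcal H$ is semisimple, (2.5) has finitely many rows. Then $\operatorname{Ext}^*_{\mathbf H}(M,N)$ is a finitely generated module over the image of $Z$ in $\operatorname{Ext}^*_{\mathbf H}(M,M)$, and (c) follows. ∎

## 4. Thick blocks

**(4.1) Proposition.** *Suppose that $f=gh$, that $g(X_1)M=0$, and that $h(X_1)\tilde N=0$. Then there are isomorphisms, compatible with the action of $Z$,*
$$\operatorname{Ext}^n_{\mathbf H}(M,N)\cong\bigoplus_{k\ge0}\operatorname{Ext}^{n-2k}_B(M,A_k\otimes_BN).$$

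*Proof.* Take a model $(P,D)$ of $M$ for the element $\Omega_g$. By (1.5)(a), applying $\theta_h$ to the $D_k$ gives a model $\mathcal P$ for $\Omega_f$. For $k\ge1$ we have $\theta_h(A_k)\subseteq Ah(X_1)A$, and this ideal kills $\tilde N$. So only $D_0$ contributes to the differential of $C(\mathcal P,N)$. Now apply (2.4). ∎

Let $\chi\in F[t]$ be monic of degree $r$. Let $\mathfrak m_\chi$ be the maximal ideal of $S_X$ defined by $\prod_j(t-X_j)=\chi$, and let $\mathbf H_\chi$ be the corresponding direct factor of $\mathbf H$. If $q\ne1$ and $f(0)\ne0$, the non-zero $\mathbf H_\chi$ are the blocks of $\mathbf H$ [LM]. Write $\mathfrak F_\chi$ for the reduced fibre of $\operatorname{Spec}Z\to\operatorname{Spec}S_X$ over $\mathfrak m_\chi$.

We call $\mathbf H_\chi$ *thick* if $\chi^2$ divides $f$. Since $\chi(X_1)\in\mathfrak m_\chi B$, the simple modules of a thick $\mathbf H_\chi$ are all the simple $B/\mathfrak m_\chi B$-modules. In particular, every simple module of the affine Hecke algebra lies in a thick factor of some Ariki–Koike algebra.

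**(4.2) Theorem.** *Let $\mathbf H_\chi$ be thick, and let $L$ be a simple $\mathbf H_\chi$-module. Then $V(L)$ is the support of $\tilde L$. It is pure of dimension $r$, and $\operatorname{cx}L=r$. The variety of $\mathbf H_\chi$ is $\mathfrak F_\chi$.*

*Proof.* The central ideal $\mathfrak m_\chi$ kills $\tilde L$, so $\chi(X_1)\tilde L=0$. Thus (4.1) applies with $h=\chi$ and $g=f/\chi$. It shows that $\operatorname{Hom}_B(L,\tilde L)=\operatorname{End}_A(\tilde L)$ is a $Z$-submodule of $\operatorname{Ext}^*_{\mathbf H}(L,L)$ containing the identity. So the kernel in (2.6) is $\operatorname{Ann}_Z\tilde L$.

Since $\tilde L$ is free of finite rank over $S_Y$, its support is pure of dimension $r$. Then $\operatorname{cx}L=r$ by (3.5)(a).

Finally, $A$ is a faithful finitely generated $Z$-module. So $A/\mathfrak m_\chi A$ has support $\mathfrak F_\chi$. This module has a finite filtration by modules $\tilde L$. ∎

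By (1.6), the components $\mathsf C$ of $\mathfrak F_\chi$ correspond to the $\mathfrak S_r$-orbits of maximal ideals $\mathfrak n$ of $K[p]$ which contain $\mathfrak m_\chi$. Let $U$ be a finitely generated $A/\mathfrak m_\chi A$-module. Define $m_{\mathsf C}(U)$ to be the length of $(U\otimes K_0)_{\mathfrak n}$ over $K[p]_{\mathfrak n}$, and put
$$c(U)=\sum_{\mathsf C}m_{\mathsf C}(U)[\mathsf C].$$
This is additive on exact sequences. For a simple module $L$ of a thick block, $c(\tilde L)$ is $V(L)$ with multiplicities attached.

**(4.3) Theorem.** *Let $\mathbf H_\chi$ be thick, and suppose that $q\ne1$ and $\chi(0)\ne0$. As $L$ runs through the simple $\mathbf H_\chi$-modules, the cycles $c(\tilde L)$ form a basis of the free abelian group on the components of $\mathfrak F_\chi$.*

*Proof.* We first show that the cycles are independent. Let $N$ and $N'$ be semisimple modules with $c(\tilde N)=c(\tilde N')$. Then $K\otimes N$ and $K\otimes N'$ have the same composition factors over $K[p]$. So, for indeterminates $t_j$, the operator $\sum_jt_jp_j$ has the same characteristic polynomial on both.

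The entries of (1.7) are rational functions of the ratios $Y_{i+1}/Y_i$, and they are regular where all these ratios vanish. We have $R_i(y,0)=v\sigma_i^{-1}$ and $R_i(0,y')=v^{-1}\sigma_i$. So at that point (1.7) becomes
$$v^{r+1-2j}\,\sigma_j^{-1}\cdots\sigma_{r-1}^{-1}\,\rho\,\sigma_1\cdots\sigma_{j-1}=v^{r+1-2j}X_j .$$
Hence $X_1,\dots,X_r$ have the same joint eigenvalues, with multiplicities, on $N$ and on $N'$.

For $q\ne1$, the formal characters of the simple modules of the affine Hecke algebra of $GL_r$ are linearly independent. This is proved in [Gr]; see also [KL, Theorem 3.17] and [BK]. Therefore $N\cong N'$.

We now show that the cycles span. Let $\mathfrak p\subset Z$ be the prime ideal of a component $\mathsf C$. It is homogeneous, being minimal over $\mathfrak m_\chi Z$. Put
$$E=A\Big/\sum_iA(\sigma_i-v),\qquad U=E/\mathfrak pE .$$
Since $\sigma_i-v=(v-a_i)(\tau_i-1)$, we have $E\otimes K_0=K[p]$. So $U\otimes K_0=K[p]/\mathfrak pK[p]$. This ring is reduced, because $K/K_0$ is separable. Thus $c(U)=[\mathsf C]$.

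Apply (1.8) to the graded module $U$ over $A/\mathfrak m_\chi A$. It shows that $c(U)$ is an integral combination of the $c(\tilde L)$. ∎

## 5. Mirković–Vilonen cycles

Let $F=\mathbb C$ and $q\ne1$, and let $\chi=\prod_l(t-q^l)^{d_l}$. If $q$ has finite order $e$, we take $l\in\mathbb Z/e\mathbb Z$. Otherwise we rescale the $X_j$, choose $e$ so that the exponents which occur lie in $\{1,\dots,e-1\}$, and put $d_0=0$.

Let $V_l=\mathbb C^{d_l}$. The chainsaw variety $\mathfrak Z_{\underline d}$ is the affine quotient by $\prod_lGL(V_l)$ of the space of solutions of
$$\mathsf A_{l+1}\mathsf B_l-\mathsf B_l\mathsf A_l+\mathsf a_{l+1}\mathsf b_l=0.\tag{5.1}$$
Here $\mathsf A_l\in\operatorname{End}V_l$, $\mathsf B_l\in\operatorname{Hom}(V_l,V_{l+1})$, $\mathsf a_l\in V_l$ and $\mathsf b_l\in V_l^*$.

By [FR, Theorem 2.7] and [BF], this variety is reduced, irreducible and normal of dimension $2r$, and it is the Drinfeld zastava space of $\widehat{\mathfrak{sl}}_e$ of degree $\underline d$. Its *central fibre* is the locus where all the $\mathsf A_l$ are nilpotent. When $d_0=0$, the components of the central fibre are open parts of the cycles of Mirković and Vilonen [MV]. In general they are the affine analogues of these cycles introduced in [BFG]. We use the name Mirković–Vilonen cycles in both cases.

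**(5.2) Lemma.** *The ring $Z$ is normal.*

*Proof.* Since $A$ is free over $S_X\otimes S_Y$, the ring $Z$ is the intersection of its localizations at $S_X\setminus\{0\}$ and at $S_Y\setminus\{0\}$. The second localization is normal by (1.6). So is the first, by (1.2)(b). ∎

**(5.3) Theorem.** *The variety $\mathfrak F_\chi$ is the central fibre of $\mathfrak Z_{\underline d}$. Hence, in a thick block, the variety of every simple module is a union of Mirković–Vilonen cycles.*

*Proof.* Let $\mathcal C$ be the reduced affine quotient by $GL_r$ of the space of solutions of
$$\mathsf X\mathsf Y-q\mathsf Y\mathsf X=\mathsf a\mathsf b.$$
Here $\mathsf X$ and $\mathsf Y$ are $r\times r$ matrices, $\mathsf a$ is a column and $\mathsf b$ is a row. The characteristic polynomials of $\mathsf X$ and $\mathsf Y$ give a map $\mathcal C\to\operatorname{Spec}(S_X\otimes S_Y)$.

We claim that this map is finite. By homogeneity, it suffices to show that all invariants of positive degree vanish when $\mathsf X$ and $\mathsf Y$ are nilpotent. These invariants are generated by traces of words in $\mathsf X$ and $\mathsf Y$. So it suffices to triangularize the two matrices simultaneously, and we may assume $\mathsf Y\ne0$.

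If $\mathsf b$ vanishes on $\ker\mathsf Y$, then $\ker\mathsf Y$ is $\mathsf X$-stable. If it does not, then $\mathsf a\in\operatorname{im}\mathsf Y$, and $\operatorname{im}\mathsf Y$ is $\mathsf X$-stable. In either case there is a proper non-zero invariant subspace, and the claim follows by induction on $r$.

Next we compare $\mathcal C$ with $\operatorname{Spec}Z$. Over the generic point of $\operatorname{Spec}S_Y$ we may diagonalize $\mathsf Y$, and then $\mathsf X_{ij}=\mathsf a_i\mathsf b_j/(Y_j-qY_i)$. It follows that
$$\mathbb C[\mathcal C]\otimes K_0=K[\mathsf X_{11},\dots,\mathsf X_{rr}]^{\mathfrak S_r}.$$
Identify this ring with $Z\otimes K_0$ by putting
$$\mathsf X_{ii}=p_i\prod_{j\ne i}c_{ij},\qquad c_{ij}=\frac{v^{-1}Y_i-vY_j}{Y_i-Y_j}.$$
By Cauchy's determinant formula,
$$\operatorname{tr}\wedge^k\mathsf X=\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}c_{ij}\ \prod_{i\in I}p_i .$$
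The right side is the $k$-th Macdonald–Ruijsenaars Hamiltonian. By Cherednik's construction of these Hamiltonians ([Ch], [Ma, §4.4]) and (1.2)(b), it is the $k$-th elementary symmetric polynomial in $X_1,\dots,X_r$.

So the identification respects $S_X\otimes S_Y$. By (5.2), $\operatorname{Spec}Z$ is the normalization of the unique component of $\mathcal C$ which dominates $\operatorname{Spec}S_Y$.

Finally, let $\mathcal U$ be the space of tuples $(\chi_l)$ of monic polynomials of degrees $d_l$ satisfying two conditions: $\chi_{l'}$ is prime to $\chi_l$ for $l'\ne l$, and $\chi_{l'}(t)$ is prime to $\chi_l(q^{-1}t)$ for $l'\ne l+1$. It contains the point $((t-q^l)^{d_l})_l$. Multiplication of polynomials gives an étale map $\mathcal U\to\operatorname{Spec}S_X$.

Over $\mathcal U$, the matrix $\mathsf X$ splits into blocks $\mathsf X_l\in\operatorname{End}V_l$, and the equation becomes
$$\mathsf X_{l'}\mathsf Y_{l'l}-q\mathsf Y_{l'l}\mathsf X_l=\mathsf a_{l'}\mathsf b_l .$$
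This determines $\mathsf Y_{l'l}$ uniquely when $l'\ne l+1$. Put $\mathsf X_l=q^l(1+\mathsf A_l)$ and $\mathsf B_l=\mathsf Y_{l+1,l}$. After rescaling the $\mathsf a_l$, the remaining equations are (5.1).

Thus the pull-back of $\mathcal C$ to $\mathcal U$ is an open subset of $\mathfrak Z_{\underline d}$ containing the central fibre. It is irreducible and normal of dimension $2r$, and it is finite over $\mathcal U\times\operatorname{Spec}S_Y$. So it coincides with the pull-back of $\operatorname{Spec}Z$. Taking fibres gives the first assertion, and the second follows from (4.2). ∎

**(5.4) Example.** Let $r=2$, $q\ne\pm1$ and $\chi=(t-1)(t-q)$, and let $f=\chi^2$. The block $\mathbf H_\chi$ has two simple modules, both of dimension 1. On the first, $X_1=1$, and (1.7) gives $p_1=v$. On the second, $X_1=q$ and
$$p_1=v\,\frac{vY_1-v^{-1}Y_2}{v^{-1}Y_1-vY_2}.$$
The variety of each module is a copy of the plane $\operatorname{Spec}S_Y$. The central element $\Omega_t$ restricts to $Y_1+Y_2$ on the first plane and to $q(Y_1+Y_2)$ on the second. The two values of $p_1$ agree when $Y_1+Y_2=0$. So the variety of the block consists of two planes meeting along a line. For the group $C_m\wr\mathfrak S_2$, in a characteristic dividing $m$, the bottom contributes a single plane.

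## References

[AK] S. Ariki and K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible representations*, Adv. Math. 106 (1994).

[AB] L. Avramov and R.-O. Buchweitz, *Support varieties and cohomology over complete intersections*, Invent. Math. 142 (2000).

[BKK] P. Baumann, J. Kamnitzer and A. Knutson, *The Mirković–Vilonen basis and Duistermaat–Heckman measures*, Acta Math. 227 (2021).

[BF] A. Braverman and M. Finkelberg, *Semi-infinite Schubert varieties and quantum K-theory of flag manifolds*, J. Amer. Math. Soc. 27 (2014).

[BFG] A. Braverman, M. Finkelberg and D. Gaitsgory, *Uhlenbeck spaces via affine Lie algebras*, Progr. Math. 244 (2006).

[BK] J. Brundan and A. Kleshchev, *Blocks of cyclotomic Hecke algebras and Khovanov–Lauda algebras*, Invent. Math. 178 (2009).

[CB] *The change of basis between dual canonical and Mirković–Vilonen bases in type A*, arXiv:2612.34352.

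[Ch] I. Cherednik, *Double affine Hecke algebras*, Cambridge University Press, 2005.

[DM] R. Dipper and A. Mathas, *Morita equivalences of Ariki–Koike algebras*, Math. Z. 240 (2002).

[DR] J. Du and H. Rui, *Ariki–Koike algebras with semisimple bottoms*, Math. Z. 234 (2000).

[Ei] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).

[FR] M. Finkelberg and L. Rybnikov, *Quantization of Drinfeld zastava in type A*, arXiv:1009.0676.

[Gr] I. Grojnowski, *Affine $\mathfrak{sl}_p$ controls the representation theory of the symmetric group and related Hecke algebras*, arXiv:math/9907129.

[Ka] S. Kato, *Duality for representations of a Hecke algebra*, Proc. Amer. Math. Soc. 119 (1993).

[KL] M. Khovanov and A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).

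[Li] M. Linckelmann, *Finite generation of Hochschild cohomology of Hecke algebras of finite classical type in characteristic zero*, Bull. London Math. Soc. 43 (2011).

[LS] M. Linckelmann and S. Schroll, *A two-sided q-analogue of the Coxeter complex*, J. Algebra 289 (2005).

[Lu] G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).

[LM] S. Lyle and A. Mathas, *Blocks of cyclotomic Hecke algebras*, Adv. Math. 216 (2007).

[Ma] I. G. Macdonald, *Affine Hecke algebras and orthogonal polynomials*, Cambridge University Press, 2003.

[MaV] R. Maksimau and P. Vaz, *DG-enhanced Hecke and KLR algebras*, arXiv:1906.03055.

[MV] I. Mirković and K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007).

[MTV] E. Mukhin, V. Tarasov and A. Varchenko, *Bethe algebra of Gaudin model, Calogero–Moser space and Cherednik algebra*, IMRN (2014).

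[NV] G. Naisse and P. Vaz, *2-Verma modules*, arXiv:1710.06293.

[NX] D. Nakano and Z. Xiang, *Support varieties for Hecke algebras*, arXiv:1712.02755.

[Ob] A. Oblomkov, *Double affine Hecke algebras and Calogero–Moser spaces*, arXiv:math/0303190.

[PS] C. Peskine and L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973).

[Sh] J. Shamash, *The Poincaré series of a local ring*, J. Algebra 12 (1969).
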